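\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\Camb}{Camb}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\lp}{{}^\perp}

\title[Algebras with a braid group action]{Classifying $\tau$-tilting finite algebras with a braid group action on $\tau$-exceptional sequences}
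\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $\tau$-tilting finite algebras over which mutation of $\tau$-exceptional sequences satisfies the braid relations. A connected algebra of rank $n\geq3$ does so if and only if its lattice of torsion classes is a Cambrian lattice or is that of the cyclic Nakayama algebra $C_n$. The non-crystallographic type $H_3$ occurs. Without any finiteness assumption, the only such algebras with no loops are the hereditary algebras and the Nakayama algebras whose indecomposable projectives have length at least $n$.
\end{abstract}
\maketitle

\section{Introduction}

Over a hereditary algebra, the braid group acts transitively on complete exceptional sequences \cite{CB,Rin}. Buan and Marsh \cite{BM} extended these sequences to all finite dimensional algebras. Buan, Hanson and Marsh \cite{BHM} then extended their mutation, and showed that the braid relations may fail. We say that an algebra $\Lambda$ has the \emph{braid property} if all left and right mutations of complete $\tau$-exceptional sequences are defined and satisfy the braid relations. This is automatic in rank at most two.

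Nonis \cite{Non} proved the braid property for $R\otimes kQ$, with $R$ local commutative and $Q$ acyclic. The closest earlier result, and to our knowledge the only classification, is due to Kaipel and Terland \cite[Thm.~1.4]{KT}: a connected Nakayama algebra of rank $n$ has the braid property exactly when it is hereditary or all its indecomposable projectives have length at least $n$. The basic example is the path algebra $C_n$ of the oriented $n$-cycle modulo the paths of length $n$. We remove the Nakayama hypothesis.

\begin{theorem}\label{A}
A $\tau$-tilting finite algebra has the braid property if and only if each of its blocks does. A connected $\tau$-tilting finite algebra $\Lambda$ of rank $n\geq3$ has the braid property if and only if $\tors\Lambda$ is isomorphic to a Cambrian lattice of a finite Coxeter group or to $\tors C_n$.
\end{theorem}

The next result needs no finiteness assumption. Its first part says that, among all algebras without loops, there are no examples beyond the hereditary ones and those of \cite{KT}.

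\begin{theorem}\label{B}
Let $\Lambda$ be any connected finite dimensional algebra of rank $n\geq3$.
\begin{enumerate}
\item Suppose that $\Ext^1(S,S)=0$ for all simple modules $S$. Then $\Lambda$ has the braid property if and only if it is hereditary, or is a Nakayama algebra whose indecomposable projectives have length at least $n$.
\item Suppose that the quiver of $\Lambda$ has an oriented cycle through at least two vertices. Then $\Lambda$ has the braid property if and only if $\tors\Lambda\cong\tors C_n$.
\end{enumerate}
\end{theorem}

Every crystallographic Cambrian lattice is a lattice of torsion classes \cite{IT,Gyo}. These do not suffice for Theorem~\ref{A}.

\begin{theorem}\label{C}
Over every field there is a $36$-dimensional algebra with the braid property whose lattice of torsion classes is a Cambrian lattice of type $H_3$.
\end{theorem}

Two questions are left open. We do not classify the $\tau$-tilting infinite algebras which have loops but no other oriented cycles. We also do not decide whether type $H_4$ occurs; Theorem~\ref{A} holds either way.

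After the background, Section~\ref{s3} derives consequences of the braid relations for arbitrary algebras. Section~\ref{s4} turns them into a criterion in the $\tau$-tilting finite case. Theorems~\ref{B}, \ref{A} and \ref{C} are proved in Sections~\ref{s5}, \ref{s6} and \ref{s7} respectively.

\section{Background}

Algebras are basic and finite dimensional over an arbitrary field $k$. The algebra $\Lambda$ has rank $n$, simples $S_i$ and indecomposable projectives $P_i=\Lambda e_i$. By its \emph{quiver} we mean from now on the directed graph with an arrow $i\to j$ when $i\ne j$ and $\Ext^1(S_i,S_j)\neq0$.

\subsection{$\tau$-tilting theory}
For a $\tau$-rigid module $M$, put $J(M)=M^\perp\cap\lp\tau M$ and
\[\theta_M(X)=\dim\Hom(M,X)-\dim\Hom(X,\tau M).\]
The form $\theta_M$ is linear on $K_0(\mods\Lambda)$. For $P$ projective put $J(P[1])=J(P)$ and $\theta_{P[1]}=-\theta_P$. The $\tau$-perpendicular categories $J(U)$ are wide and equivalent to module categories, and being $\tau$-perpendicular is transitive. We use the following standard facts, for which see \cite{AIR,Jas,DIJ,DIRRT,Asa,BST,BH}.

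\smallskip\noindent\textbf{(F1)} An edge $\T'\lessdot\T''$ of $\tors\Lambda$ is labelled by the unique brick in $\T''\cap\T'^\perp$. Let $\T$ be functorially finite, with support $\tau$-tilting object $U$. There is one edge at $\T$ for each of the $n$ summands of $U$. Its label is called \emph{lower} or \emph{upper} according to its direction. The lower labels correspond to the summands which are split projective in $\T$. A nonzero map from an upper label to a module in $\T^\perp$ is injective, with cokernel in $\T^\perp$.

For a set $I$ of labels at $\T$, let $\W(\T,I)=J(U')$, where $U'$ is the sum of the summands not corresponding to $I$. This category has rank $|I|$. Intersecting with it identifies an interval of $\tors\Lambda$ containing $\T$ with $\tors\W(\T,I)$, and preserves labels. The labels at $\T\cap\W(\T,I)$ are those in $I$, and $\W(\T,I')$ may be computed inside $\W(\T,I)$ for $I'\subseteq I$. If $I$ has only lower or only upper labels, then $I$ is the set of simples of $\W(\T,I)$.

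\smallskip\noindent\textbf{(F2)} Let $\Pi(\T)$ consist of the upper labels with sign $+$ and the lower labels with sign $-$. Their classes form a basis of $K_0$, dual up to negative scalars to the forms $\theta$ of the summands of $U$. In this basis, modules in $\T^\perp$ have coordinates $\geq0$ and modules in $\T$ have coordinates $\leq0$. Crossing an edge with label $a$ changes the sign of $a$, and changes the class of every other signed label by a multiple of $[a]$.

\smallskip\noindent\textbf{(F3)} Let $M$ be indecomposable $\tau$-rigid. Then $\Gen M$ has a single lower label $b=\beta(M)=M/\rad_{\End M}M$, and is the smallest torsion class $\T(b)$ containing $b$. Its upper labels are the simples of $R(b):=J(M)$. Dually, let $a$ be a brick with $\lp a$ functorially finite. Then $a$ is the only upper label of $\lp a$, and the lower labels are the simples of $L(a):=\lp N\cap(\tau^{-1}N)^\perp$. Here $N$ is the indecomposable $\tau^{-1}$-rigid module with $\lp N=\lp a$.

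Each $\tau$-perpendicular category of rank $n-1$ is $R(b)$ for a unique $b$, and $L(a)$ for a unique $a$. There are linear forms $r_b$ and $l_a$ vanishing on $R(b)$ and $L(a)$ respectively, with $r_b(b)=l_a(a)=1$. Moreover $l_a(X)>0$ implies $\Hom(X,a)\neq0$. We write $R_\W$ and $L_\W$ for these constructions inside $\W$.

\smallskip\noindent\textbf{(F4)} The brick $p_j=\beta(P_j)$ is the largest quotient of $P_j$ in which $S_j$ occurs once, and $R(p_j)$ is the Serre subcategory omitting $S_j$. The simples of $L(S_j)$ are bricks $P_{ij}$, $i\neq j$, with a quotient $S_i$ and kernel in $\Filt S_j$. The simples of $R(S_i)$ are bricks $I_{ij}$, $j\neq i$, with a submodule $S_j$ and cokernel in $\Filt S_i$. Both $P_{ij}$ and $I_{ij}$ are simple modules exactly when there is no arrow $i\to j$.

\smallskip\noindent\textbf{(F5)} Let $\Lambda$ be $\tau$-tilting finite. Then all torsion classes are functorially finite, and all wide subcategories are $\tau$-perpendicular. Taking lower labels is a bijection from torsion classes to sets of simples of wide subcategories. We have $\T=\lp\{\text{upper labels of }\T\}$. The map $b\mapsto\T(b)$ is a bijection from bricks to join-irreducible elements of $\tors\Lambda$, and this lattice is determined by the relation $\Hom(b,a)\neq0$ on bricks. The cones spanned by the $\theta_U$ form a complete fan. In the relative interior of the cone of $U$, the semistable modules are those in $J(U)$.

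\subsection{Mutation of $\tau$-exceptional sequences}
A \emph{flag} is a chain $F=(0=F_0\subset\dots\subset F_n=\mods\Lambda)$ of $\tau$-perpendicular categories with $F_i$ of rank $i$. Complete $\tau$-exceptional sequences $(M_1,\dots,M_n)$ correspond bijectively to flags through $F_{i-1}=J_{F_i}(M_i)$ \cite[Thm.~6.16]{BH}.

The left mutation $\varphi_i$ changes only $F_i$, and the result depends only on $F_{i-1},F_i,F_{i+1}$. Right mutation is its inverse. Hence distant mutations commute, and the braid property passes to $\tau$-perpendicular subcategories. Over $\tau$-tilting finite algebras all mutations are defined \cite[Cor.~0.4]{BHM}, and they act transitively \cite{BHM2}.

Every $\tau$-exceptional pair $(X,C)$ comes from a unique $\tau$-rigid module $B\oplus C$ with $B\notin\Gen C$, where $X$ is the torsion-free part of $B$ in $C^\perp$. We need only the following part of the definition of mutation \cite[Def.-Prop.~4.3]{BHM}:
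\begin{equation}\label{reg}
\varphi(X,C)=\begin{cases}(?,X)&\text{if $C$ is projective,}\\ (?,B)&\text{if $C$ is neither projective nor in the Bongartz complement of $B$.}\end{cases}
\end{equation}

\section{Mutation of flags as a group action}\label{s3}

In this section $\Lambda$ need not be $\tau$-tilting finite. An ordering of the labels at $\T$ gives the flag $F(\T;x_1,\dots,x_n)$ with terms $\W(\T,\{x_1,\dots,x_i\})$.

\begin{lemma}\label{swap}
If $x_i$ is lower and $x_{i+1}$ is upper, then $\varphi_i$ acts on $F(\T;x_1,\dots,x_n)$ by exchanging $x_i$ and $x_{i+1}$.
\end{lemma}
\begin{proof}
By (F1) we may take $i=n-1$. Let $B$ and $C$ be the summands corresponding to $x_{n-1}$ and $x_n$. We must show that the mutated sequence ends in $B$. If $C=P[1]$, the last two terms are $(B,P)$, and \eqref{reg} applies. Otherwise $C$ is not split projective in $\T\subseteq\lp\tau B$. So it is neither projective nor, by \cite[Lem.~1.7(a)]{BHM}, in the Bongartz complement of $B$. Again \eqref{reg} applies.
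\end{proof}

In particular, in a category $\V$ of rank two, $\varphi_1$ sends $\Filt b$ to $R_\V(b)$ and $L_\V(a)$ to $\Filt a$.

For the rest of the section, assume the braid property. Put
\[u=\varphi_1\cdots\varphi_{n-1},\qquad v=\varphi_1^{-1}\cdots\varphi_{n-1}^{-1}.\]
Then $u\varphi_i=\varphi_{i+1}u$ and $v\varphi_i=\varphi_{i+1}v$ for $i\leq n-2$. Call a flag \emph{reachable} if it can be mutated to a flag of Serre subcategories.

\begin{lemma}\label{uv}
Let $F$ be a flag with $F_{n-1}=R(b)=L(a)$, whose truncation is a reachable flag of $F_{n-1}$. Then $(vF)_1=\Filt b$ and $(uF)_1=\Filt a$.
\end{lemma}
\begin{proof}
Neither $(vF)_1$ nor $(uF)_1$ changes when $F$ is mutated at $i\leq n-2$. So we may assume that the truncation consists of Serre subcategories of $F_{n-1}$. Then $F=F(\T(b);x_1,\dots,x_{n-1},b)$ with all $x_i$ upper, and $v$ moves $b$ to the front by Lemma~\ref{swap}. Likewise $F=F(\lp a;x_1,\dots,x_{n-1},a)$ with all $x_i$ lower, and $u$ moves $a$ to the front.
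\end{proof}

\begin{lemma}\label{sink}
Let $S$ be a simple object of $\W=R(b)=L(a)$. If $S$ is a submodule of $b$, then it is a sink of the quiver of $\W$. If it is a quotient of $a$, then it is a source.
\end{lemma}
\begin{proof}
Suppose that $S\subseteq b$ and that there is an arrow $S\to S'$. Let $\V=\Filt(S,S')$ and $L_\V(S')=\Filt x$. By (F4), $S$ is a proper quotient of $x$. Applying $\varphi_1^{-1}$ to a flag of Serre subcategories of $\W$ gives a reachable flag starting with $\Filt x$. Extend it to a flag $F$ of $\mods\Lambda$.

The category $(vF)_2$ has rank two. It contains $x$, and it contains $b$ by Lemma~\ref{uv}. So it contains the image $S$ of $x\to S\to b$. But $[S]$ and $[x]$ are independent and killed by $r_b$, while $r_b(b)=1$. This is a contradiction. For the second claim use $u$ and $R_\V$ in the same way.
\end{proof}

\begin{lemma}\label{sym}
Suppose that $R(b)$ is a Serre subcategory or equals $L(S_i)$ for some $i$. If $S_j\in R(b)$, then $b\in L(S_j)$.
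\end{lemma}
\begin{proof}
Choose a flag $F$ with $F_1=\Filt S_j$ and $F_{n-1}=R(b)$, whose truncation consists of Serre subcategories of $R(b)$. Let $H=\langle\varphi_2,\dots,\varphi_{n-1}\rangle$.

The orbit $HF$ contains a flag $F'$ of Serre subcategories of $\mods\Lambda$. In the first case take $F'=F$. In the second, $F=F(\lp S_i;S_j,x_2,\dots,x_{n-1},S_i)$, and Lemma~\ref{swap} moves $S_i$ to the second place. The result is such a flag, because the edge labelled $S_i$ ends at $\mods\Lambda$. Now $F'$ has the form $F(\lp S_j;S_j,\dots)$, so $(u^{-1}F')_{n-1}=L(S_j)$ by Lemma~\ref{swap}.

The term $(u^{-1}G)_{n-1}$ is constant for $G\in HF$. Take $G=\varphi_1vF\in HF$. Then $(u^{-1}G)_1=(vF)_1=\Filt b$, so $b\in L(S_j)$.
\end{proof}

\section{A criterion for the braid group relations}\label{s4}

In this section $\Lambda$ is $\tau$-tilting finite. A \emph{line} is a wide subcategory of rank two, and its \emph{size} is its number of bricks. Two distinct bricks lie on at most one line. Consider the following condition.
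\begin{itemize}
\item[$(\star)$] There is a relation $\perp$ on bricks such that, for every wide subcategory $\W$ and all bricks $a,b\in\W$,
\[a\in R_\W(b)\iff b\perp a\iff b\in L_\W(a).\]
\end{itemize}
Under $(\star)$, call a sequence of bricks \emph{exceptional} if $b_j\perp b_i$ for all $i<j$. Those of length $n$ correspond to flags through $F_{i-1}=R_{F_i}(b_i)$.

\begin{theorem}\label{crit}
The algebra $\Lambda$ has the braid property if and only if $(\star)$ holds. In that case $b\perp a$ if and only if $a$ and $b$ lie on a line $\V$ with $R_\V(b)=\Filt a$. Mutation replaces adjacent terms $(a,b)$ of an exceptional sequence by $(b',a)$, where $\Filt b'=R_\V(a)$.
\end{theorem}
\begin{proof}
Assume the braid property. All flags are reachable. Lemma~\ref{uv}, applied inside $G_{r+1}$, shows that every flag $G$ with $G_1=\Filt b$ satisfies
\[(v^{-1}G)_r=R_{G_{r+1}}(b),\qquad (u^{-1}G)_r=L_{G_{r+1}}(b).\]
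Hence $R_\V(b)\subseteq R_\W(b)$ whenever $b\in\V\subseteq\W$.

Conversely, let $a\in R_\W(b)$, where $\W$ has rank $r+1$. Choose a flag $F$ through $\Filt a$, $R_\W(b)$ and $\W$, and put $G=\varphi_1^{-1}\cdots\varphi_r^{-1}F$. Then $G_1=\Filt b$, and the line $\V=G_2\subseteq\W$ has $R_\V(b)=F_1=\Filt a$. So $a\in R_\W(b)$ exactly when there is a line $\V$ with $R_\V(b)=\Filt a$. In the same way, $b\in L_\W(a)$ exactly when there is a line $\V$ with $L_\V(a)=\Filt b$. Both conditions say that $\varphi_1(\Filt b)=\Filt a$ in $\V$. This proves $(\star)$.

Now assume $(\star)$. Then $R_\W(b)=\W\cap R(b)$ and $L_\W(b)=\W\cap L(b)$. Any $n-1$ terms of a complete exceptional sequence determine the remaining term $b_i$. Indeed, $b_i$ lies in $\bigcap_{j<i}L(b_j)\cap\bigcap_{j>i}R(b_j)$, and each successive intersection lowers the rank by one.

We claim that mutation sends $(a,b)$ to a pair $(?,a)$. We may assume that these are the last two terms. Fix $\U=F_{n-2}$, and let $\Omega$ be the set of bricks $b$ with $\U\subseteq R(b)$. For $b\in\Omega$, let $\pi(b)$ be the brick $a$ with $\U=R_{R(b)}(a)=R(a)\cap R(b)$. By the previous paragraph, $\pi$ is a permutation of $\Omega$, and it has no fixed point. The mutation $\varphi_{n-1}$ also induces a permutation $\varphi$ of $\Omega$. The claim is that $\pi=\varphi$.

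For $b\in\Omega$, let $(X,C)$ be the corresponding $\tau$-exceptional pair and $B\oplus C$ its $\tau$-rigid module. Then $b=\beta(C)$, and $\pi(b)=\beta(X)$ is a lower label of $\Gen(B\oplus C)$. If $C$ is projective, \eqref{reg} gives $\varphi(b)=\pi(b)$. The same holds if $C\in\Gen B$, since then $\beta(B)$ is the only lower label.

In the remaining case both $B$ and $C$ are split projective in $\Gen(B\oplus C)$. The upper labels are then the simples of $\U$, so this torsion class is $\lp\U$. Thus $\pi$ and $\varphi$ agree outside $\{\beta(C'),\beta(C'')\}$, where $C',C''$ are the split projectives of $\lp\U$. Two permutations which agree outside one point are equal, so we may assume that neither module is projective. By \cite[Lem.~1.11]{BHM}, they cannot each lie in the Bongartz complement of the other. So, after renaming, $\varphi(\beta C')=\beta C''$ by \eqref{reg}. Then $\pi$ sends one of the two bricks to $\beta C''$, and this must be $\beta C'$. Hence $\pi=\varphi$.

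Let $(x_1,\dots,x_{n-2},a,b)$ mutate to $(x_1,\dots,x_{n-2},b',a)$. The line $\V=\bigcap L(x_i)$ contains $a$, $b$ and $b'$. So $\Filt b'=R_\V(a)$, and $b'$ depends only on $a$ and $b$. Therefore both sides of a braid relation send $(a,b,c)$ to a triple $(?,b',a)$. By uniqueness of the missing term, they agree.
\end{proof}

The last step is the argument of \cite{CB}, as adapted in conditions (M1) and (M2) of \cite{KT}. Here it is applied to bricks instead of $\tau$-rigid modules.

\begin{corollary}\label{inv}
For $\tau$-tilting finite algebras, the braid property depends only on the lattice $\tors\Lambda$. It holds for a product if and only if it holds for each factor.
\end{corollary}
\begin{proof}
Bricks correspond to join-irreducible elements, and $\T'\lessdot\T''$ has label $b$ exactly when $\T(b)$ is the least element whose join with $\T'$ is $\T''$. The bricks of a wide subcategory are the labels in the interval from the meet of some $\T$ and its lower covers up to $\T$. The categories $R_\W(b)$ and $L_\W(a)$ are read off from this interval by (F3). So $(\star)$ is a condition on the lattice. For a product, declare bricks in different factors to be related in both directions.
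\end{proof}

\section{Braid group relations for algebras with a cycle or without loops}\label{s5}

Again $\Lambda$ need not be $\tau$-tilting finite.

\begin{proposition}\label{cyc}
Let $\Lambda$ be connected of rank $n\geq3$, with the braid property and an oriented cycle in its quiver. Let $\mathfrak a$ be the ideal generated by all $\rad(e_i\Lambda e_i)$. Then $\mathfrak a$ annihilates every brick, and $\Lambda/\mathfrak a$ is a Nakayama algebra whose indecomposable projectives have length $n$. If $\Lambda$ has no loops, then $\Lambda$ itself is a Nakayama algebra.
\end{proposition}
\begin{proof}
\emph{Step 1: the quiver is a cycle.} Let $Z$ be a shortest oriented cycle, and suppose that a vertex $j\notin Z$ is adjacent to it. Pass to the Serre subcategory on $Z\cup\{j\}$. If there is an arrow from $j$ to $Z$, then $p_j\ne S_j$ has a submodule $S_i$ with $i\in Z$. As $Z$ has no sink, this contradicts Lemma~\ref{sink}. An arrow from $Z$ to $j$ is excluded by the second half of that lemma. So $Z$ contains every vertex, and by minimality it has no chord. We write the arrows as $i\to i+1$, for $i\in\mathbb Z/n$.

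\emph{Step 2: $L(S_{i+1})=R(S_i)$.} Write $\W=L(S_{i+1})=R(b)$. Its simples are $P_{i,i+1}$ and the $S_l$ with $l\neq i,i+1$. For such $l$, Lemma~\ref{sym} gives $p_l\in\W$. The module $p_l$ has top $S_l$, contains $S_l$ only once, and is not simple. So $S_l$ is not a sink of the quiver of $\W$, and Lemma~\ref{sink} shows that $S_l$ is not a submodule of $b$.

Since $S_{i+2}\in\W$, Lemma~\ref{sym} also gives $b\in L(S_{i+2})$. No simple object of $L(S_{i+2})$ has a submodule $S_{i+1}$, so neither does $b$. Hence $S_i\subseteq b$.

As $\W$ is sincere, the summand corresponding to the upper label of $\lp S_{i+1}$ is a module $C$, and $b=\beta(C)$. Thus $b$ lies in $\lp S_{i+1}\cap\lp\W$, so its only simple quotient is $S_i$. Being a brick, $b$ equals $S_i$.

\emph{Step 3: generators.} By Step 2 and (F4), $P_{i,i+1}=I_{i,i+1}$, so this module has length two. The $\tau$-rigid module with brick $S_i$ is $E_i=P_i/\Lambda(1-e_i)P_i$. It has a minimal presentation $P_{i+1}^d\to P_i$. Put $\delta_i=\dim S_i$. From $\theta_{E_i}(I_{i,i+1})=0$ we get $\delta_i=d\delta_{i+1}$. Dually $\delta_{i+1}=d'\delta_i$ for an integer $d'$. So $d=d'=1$, and all $\delta_i$ have a common value $\delta$.

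Hence there are nonzero $a_i,a_i'\in e_{i+1}\Lambda e_i$ with $\Lambda(1-e_i)\Lambda e_i=\Lambda a_i$ and $e_{i+1}\Lambda(1-e_{i+1})\Lambda=a_i'\Lambda$. Write $a_i'=ra_i$ and $a_i=a_i's$, with $r\in e_{i+1}\Lambda e_{i+1}$ and $s\in e_i\Lambda e_i$. As $a_i=ra_is$, the element $s$ is not nilpotent, so it is a unit. Therefore
\begin{equation}\label{N}
e_l\Lambda e_i=e_l\Lambda a_i\quad(l\neq i),\qquad e_{i+1}\Lambda e_l=a_i\Lambda e_l\quad(l\neq i+1).
\end{equation}
If $\Lambda$ has no loops, then $E_i=S_i$ and $\rad P_i=\Lambda a_i$ for all $i$, so $P_i$ is uniserial. The same holds on the right, so $\Lambda$ is a Nakayama algebra.

\emph{Step 4: bricks.} We show by induction on the rank that $\dim e_iX\leq\delta$ for every brick $X$, over any algebra which satisfies \eqref{N} and whose simples have dimension $\delta$. This is clear if $X$ is simple, which covers rank one.

Otherwise choose $i$ with $\dim e_iX$ maximal. By \eqref{N}, $S_i$ is a submodule of $X$ unless $a_i$ is injective on $e_iX$. Similarly, $S_i$ is a quotient of $X$ unless $a_{i-1}X=e_iX$. It cannot be both, so some $a_j\colon e_jX\to e_{j+1}X$ is bijective. Put $e=1-e_{j+1}$. The algebra $e\Lambda e$ satisfies \eqref{N}, with $a_{j+1}a_j$ in place of $a_j$ and $a_{j+1}$. By \eqref{N}, the rule $f(a_jz)=a_jf(z)$ extends any endomorphism $f$ of $eX$ to one of $X$. So $eX$ is a brick, and the induction applies.

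It follows that $\mathfrak a$ annihilates all bricks. So $\Lambda/\mathfrak a$ has indecomposable projectives $p_l$. It has no loops and satisfies \eqref{N}, so it is a Nakayama algebra. Finally, Lemma~\ref{sym} and Step 2 give $p_l\in R(S_i)$ for $i\neq l-1$. For these $i$ we get $\dim e_ip_l=\dim e_{i+1}p_l$. Hence $p_l$ has length $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Over a connected Nakayama algebra whose indecomposable projectives have length at least $n$, the bricks are the uniserial modules of length at most $n$. The relation $\Hom(b,a)\ne0$ between them is the same as over $C_n$. So its lattice of torsion classes is $\tors C_n$. The algebra $C_n$ has the braid property by \cite[Thm.~1.1]{KT}. Now Corollary~\ref{inv} and Proposition~\ref{cyc} give (2), and also (1) when there is an oriented cycle.

Hereditary algebras have the braid property by \cite{CB,Rin} and \cite[Thm.~0.5]{BHM}. Conversely, let $\Lambda$ have the braid property, no loops and an acyclic quiver. Then $p_j=P_j$ and $L(S_i)=\lp S_i\cap(\tau^{-1}S_i)^\perp$. Lemma~\ref{sym} gives $\Hom(\tau^{-1}S_i,P_j)=0$ for $j\neq i$. This also holds for $j=i$: the top of $\tau^{-1}S_i$ consists of simples $S_l$ with $l\to i$, and these do not occur in $P_i$. So $\Hom(\tau^{-1}S_i,\Lambda)=0$. Thus every simple has injective dimension at most one, and $\Lambda$ is hereditary.
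\end{proof}

\section{Braid group relations in the acyclic case}\label{s6}

Until the proof of Theorem~\ref{A}, the algebra $\Lambda$ is $\tau$-tilting finite, has the braid property, and has an acyclic quiver. We construct a root system from its bricks. The method is a combinatorial substitute for reflection functors, in the spirit of \cite{DRS}. It uses the \emph{brick-splitting} torsion classes of \cite{AIMP}, that is, those $\T$ for which every brick lies in $\T$ or in $\T^\perp$.

\subsection{Reflections}
A \emph{signed brick} is a symbol $\pm b$, with class $\pm[b]$. A \emph{simple system} is a sequence $\Pi=(\alpha_1,\dots,\alpha_n)$ of signed bricks with two properties. The underlying bricks $a_i$ form an exceptional sequence, and in the basis $([\alpha_i])$ of $K_0$ every brick has all coordinates $\geq0$ or all coordinates $\leq0$. Accordingly, each signed brick is $\Pi$-positive or $\Pi$-negative. Let $m_{ij}$ be the size of the line through $a_i$ and $a_j$.

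Define $\sigma\Pi=(\alpha_2',\dots,\alpha_n',-\alpha_1)$ as follows. The underlying sequence is $\varphi_{n-1}\cdots\varphi_1(a_1,\dots,a_n)$. The signs are chosen so that $[\alpha_j']=[\alpha_j]+q_j[\alpha_1]$. This is possible because $(a_1,a_j)$ and $(a_j',a_1)$ are bases of $K_0$ of the same line. Since $\alpha'_j$ has a positive coordinate, $q_j\geq0$.

Normalise $l=\pm l_{a_1}$ and $r=\pm r_{a_1}$ to be $1$ on $\alpha_1$. Then $l$ is the $\alpha_1$-coordinate for $\Pi$, and $-r$ is the $(-\alpha_1)$-coordinate for $\sigma\Pi$. The other coordinates are unchanged. The sizes $m_{ij}$ are also unchanged if we let $\alpha_j'$ and $-\alpha_1$ keep the indices $j$ and $1$. For $i,j\geq2$ this is because they are orbit lengths, and $\varphi_2\varphi_1$ conjugates $\varphi_2$ to $\varphi_1$ on triples.

\begin{lemma}\label{chain}
There is a chain $0=\T_0\lessdot\dots\lessdot\T_N=\mods\Lambda$ whose labels $b_1,\dots,b_N$ are all the bricks. Each $\Pi(\T_{k-1})$ can be ordered as a simple system starting with $b_k$, and then $\sigma\Pi(\T_{k-1})=\Pi(\T_k)$.
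\end{lemma}
\begin{proof}
Suppose that $\T\neq\mods\Lambda$ is brick-splitting and that its labels can be ordered as an exceptional sequence. This holds for $\T=0$, by acyclicity. If $d$ is a lower and $x$ an upper label, then $d\perp x$, by $(\star)$ in $\W(\T,\{d,x\})$. So we may put the upper labels first. By (F2) we obtain a simple system. Let $a$ be its first term, and let $\T'\gtrdot\T$ have label $a$.

Let $z\in\T^\perp$ be a brick outside $\T'^\perp$. Then $\Hom(a,z)\ne0$, so $a\subseteq z$ with $z/a\in\T^\perp$. Hence $l_a(z)\geq1$ and $\Hom(z,a)\neq0$, which forces $z=a$. So $\T'$ is brick-splitting, and $a$ is its only new brick.

Let $x$ be another label of $\T$. Put $\V=\W(\T,\{a,x\})$, and let $x'\ne a$ be the other label of $\T'\cap\V$. If $x'$ is upper, then $R_\V(a)=\Filt x'$. If it is lower, then $a$ and $x'$ are the simples of $\V$. In that case $\Ext^1(a,x')=0$: otherwise (F4) gives a brick with proper quotient $a$, which lies in neither $\T$ nor $\T'^\perp$. So again $R_\V(a)=\Filt x'$. By Theorem~\ref{crit} and (F2), $\Pi(\T')=\sigma\Pi(\T)$, and we can continue.
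\end{proof}

Thus $\Hom(b_i,b_j)=0$ for $i<j$. By (F4), every wide subcategory has an acyclic quiver, so the results of this section apply to it. Applying (F2) to $\T_{k-1}$ and $\T_k$, with $a=b_k$, gives
\begin{equation}\label{sign}
l_a(z)\,r_a(z)\leq0\quad\text{for all bricks }z\neq a.
\end{equation}

Let $x_1,\dots,x_m$ be the bricks of a line $\V$, in the order of the chain. They label a maximal chain of $\tors\V$, and the only torsion class of $\V$ off this chain is $\Filt x_m$. So $x_1$ and $x_m$ are the simples of $\V$, and $x_1\perp x_2\perp\dots\perp x_m\perp x_1$. Put $x_{k+m}=-x_k$. By (F2), the classes of $x_1,\dots,x_{2m}$ wind once around the origin in this order, and $[x_{k-1}]+[x_{k+1}]\in\mathbb Z[x_k]$. We say that $x_{k+1}$ \emph{follows} $x_k$.

\begin{lemma}\label{refl}
Let $\Pi$ be a simple system.
\begin{enumerate}
\item $\sigma\Pi$ is a simple system. It has the same positive signed bricks, except that $-\alpha_1$ replaces $\alpha_1$.
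\item On a line of size $m\geq3$ through $a_1$, the $\Pi$-positive signed bricks are $\alpha_1$ and the $m-1$ which follow it.
\item If $m_{1j}\geq3$, then $-\alpha_j,\alpha_1,\alpha_j'$ are consecutive and $q_j\geq1$. If $m_{1j}=2$, then $\alpha_j'=\alpha_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $z\neq\alpha_1$ be positive. If $l(z)>0$, then $r(z)\leq0$ by \eqref{sign}. If $l(z)=0$, then $r(z)\leq0$ because $r(\alpha_j)=-q_j\leq0$.

(2) The positive signed bricks on the line are $m$ consecutive ones. As $\alpha_1$ spans an extreme ray of the positive cone, it is the first or the last. The form $l$ vanishes on the predecessor of $\alpha_1$, so it equals $-1$ on the one before that. Hence $\alpha_1$ is not the last. Part (3) follows.
\end{proof}

\subsection{From bricks to roots}
A \emph{realisation} is a map $\rho$ from signed bricks to $\mathbb R^n$ whose image spans $\mathbb R^n$, such that $\rho(-x)=-\rho(x)$ and
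\begin{equation}\label{line}
\rho(x_{k-1})+\rho(x_{k+1})=2\cos(\pi/m)\,\rho(x_k)
\end{equation}
on every line of size $m$. On each line, \eqref{line} is equivalent to
\begin{equation}\label{sine}
\sin(\pi/m)\,\rho(x_k)=\sin\big((m-k)\pi/m\big)\rho(x_1)+\sin\big((k-1)\pi/m\big)\rho(x_m)\qquad(1<k<m).
\end{equation}

\begin{lemma}\label{facet}
A non-simple brick $b$ is a non-simple object of some line. Any two such lines are joined by a sequence of such lines in which neighbours lie in a common wide subcategory of rank three.
\end{lemma}
\begin{proof}
Let $D$ be the polyhedral cone of forms $\theta$ for which $b$ is semistable. By (F5) it is a union of cones of the fan. It has dimension $n-1$, since $b$ is stable in the interior of a wall labelled $b$. So $b$ is stable exactly on the relative interior of $D$. As $b$ is not simple, $D$ has facets.

Choose $\theta$ in the interior of an $(n-2)$-dimensional cone of the fan lying in a facet. The $\theta$-semistable modules form a line in which $b$ is not simple, and every such line arises in this way. The line is generated by the stable factors of $b$ at $\theta$. These factors are semistable on the whole facet, so the facet determines the line. If two facets share a face of dimension $n-3$, both lines lie in the category of semistable modules at a general point of that face, which has rank three. Finally, the facets of a polyhedral cone are connected through such faces.
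\end{proof}

By induction on length, $\rho(b)$ is therefore a non-negative combination of the $\rho(S_i)$. In particular the $\rho(S_i)$ form a basis.

\begin{lemma}\label{three}
If $n=3$, then a realisation exists.
\end{lemma}
\begin{proof}
This is clear if $\Lambda$ is not connected. Suppose that all three $m_{ij}$ are at least $3$. Along the chain of Lemma~\ref{chain}, the sum of the signed lengths of the members of $\Pi(\T_k)$ changes by $(q_2+q_3-2)\,\ell(b_k)\geq0$. But it starts at $3$ and ends at $-3$. So the sizes are $2,p,q$ with $p,q\geq3$.

The map $\sigma$ permutes the finite set of simple systems. Let $(z_k)_{k\in\mathbb Z}$ be the periodic sequence of first terms along an orbit. We omit signs when discussing incidence. From the definition of $\sigma$, the line through $z_{k+1}$ and $z_{k+2}$ is $R(z_k)=L(z_{k+3})$. Define a permutation $\nu$ of the bricks by $R(b)=L(\nu b)$. By $(\star)$,
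\begin{equation}\label{nu}
b\perp a\iff a\perp\nu b .
\end{equation}
So $\nu$ preserves $\perp$, and $\nu z_k=z_{k+3}$. Name the terms $\dots,A_t,C_t,B_t,A_{t+1},\dots$, so that
\begin{align*}
\mathcal P_t&=R(C_t)=L(C_{t+1})\ni A_t,B_t,A_{t+1}&&\text{has size }p,\\
\mathcal Q_t&=R(A_t)=L(A_{t+1})\ni C_t,B_t,C_{t+1}&&\text{has size }q,
\end{align*}
and $A_t,C_t$ form the line $R(B_{t-1})$ of size $2$. Give $A_t$ and $C_t$ the \emph{time} $t$, and $B_t$ the time $t+\frac12$. The situation is then symmetric in $A$ and $C$.

By Lemma~\ref{refl}, the terms lying on a line of size at least $3$ follow one another on that line. So if one brick of such a line occurs as a term, all do. By Lemma~\ref{facet} and connectedness, every brick occurs. Note also that, by Theorem~\ref{crit}, the number of lines through a brick $b$ is the size of $R(b)$.

\emph{One of $p,q$ equals $3$.} Let the next term on $\mathcal P_t$ after $A_{t+1}$ have time $t+s$, and let the next term on $\mathcal Q_t$ after $C_{t+1}$ have time $t+s'$. By $\nu$-invariance, $s$ and $s'$ do not depend on $t$. The term $X$ on $\mathcal P_0$ at time $s$ lies in $R(A_1)=\mathcal Q_1$, and $X\perp C_1$. If $X$ were $B_1$ or $C_2$, then $q$ would be $2$ or $3$. So $q\geq4$ implies $s\geq s'+1$. Symmetrically, $p\geq4$ implies $s'\geq s+1$. Hence we may assume $p=3$.

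Now $A_{t+1}\perp A_t$, so $A_{t-1}$ and $A_{t+2}$ lie on $\mathcal Q_t$. The terms $B_{t\pm1}$ do not, as $p\neq2$. Therefore
\begin{equation}\label{five}
A_{t-1},\ C_t,\ B_t,\ C_{t+1},\ A_{t+2}
\end{equation}
are consecutive signed bricks on $\mathcal Q_t$.

\emph{The case $q=3$.} By \eqref{five}, $A_{t+2}=-C_t$ and $C_{t+2}=-A_t$. Hence $\mathcal P_{t+2}=\mathcal Q_t$ and $B_{t+2}=-B_t$. The bricks $A_0,\dots,A_3$ are distinct, since $A_t,B_t,A_{t+1}$ form a line and $A_t,C_t$ form a line. So $B_0,B_1$ are distinct too, and they differ from the $A_t$ by the size of $R(\cdot)$. Put $h=2$.

\emph{The case $q\geq4$.} The three families of bricks are disjoint, as the lines $R(\cdot)$ have different sizes. Let $h$ be the period of the bricks $A_t$. Then $\mathcal Q_t=\mathcal Q_0$ exactly when $h\mid t$, and $\nu^h$ fixes every brick of $\mathcal Q_0$. The brick $B_t$ lies only on $\mathcal P_t$ and $\mathcal Q_t$. The brick $C_t$ lies only on $\mathcal Q_{t-1}$, $\mathcal Q_t$ and $R(B_{t-1})$. So
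\[D=\{j\in\mathbb Z/h: A_j\in\mathcal Q_0\}\]
has $q-3$ elements. It contains $2$ and $-1$ but not $0$, and $D=1-D$ by \eqref{nu}.

Suppose that $|D|\geq3$. Choose $j,j'\in D$ with $j'\notin\{j,1-j\}$. Then $A_j$ and $A_{j'}$ lie on the two distinct lines $\mathcal Q_0$ and $\mathcal Q_{j+j'-1}$, which is impossible. So $q\leq5$.

If $q=4$, then $2=-1$ in $\mathbb Z/h$, so $h=3$. If $q=5$, then $D=\{2,-1\}$ and $A_2\perp A_{-1}$. So $-3\in D$, which forces $h=5$. In both cases \eqref{five} gives $A_{t+h}=-A_t$, and then $B_{t+h}=-B_t$ and $C_{t+h}=-C_t$. As $h$ is prime and no family is constant, there are no further coincidences.

\emph{The realisation.} Put $\gamma=2\cos(\pi/q)$. In all three cases $\gamma^2-1=2\cos(\pi/h)$. Define
\[\rho A_t=\big((-1)^t,\cos\tfrac{t\pi}h,\sin\tfrac{t\pi}h\big),\quad \rho B_t=\rho A_t+\rho A_{t+1},\quad \gamma\rho C_t=\rho A_{t-1}+\rho A_t+\rho A_{t+1}.\]
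Then $\rho A_{t-1}+\rho A_{t+2}=(\gamma^2-2)\rho B_t$. It follows that $\rho$ respects the coincidences above, and that \eqref{line} holds on $\mathcal P_t$ and at the three middle terms of \eqref{five}. As $q\leq5$, it holds on all of $\mathcal Q_t$. Lines of size two impose no condition, and every line is some $R(z_k)$.
\end{proof}

\begin{proposition}\label{real}
A realisation exists in every rank.
\end{proposition}
\begin{proof}
Send the simples to a basis. Define $\rho(b)$ by induction on length, applying \eqref{sine} to a line in which $b$ is not simple. We must show that the choice of line does not matter. By Lemma~\ref{facet}, it suffices to compare two lines in a wide subcategory $\W$ of rank three.

Let $\rho_\W$ be a realisation of $\W$. Choose a linear map $\lambda$ with $\lambda\rho_\W=\rho$ on those simples of $\W$ which are shorter than $b$. By induction on length and Lemma~\ref{facet} in $\W$, we have $\lambda\rho_\W=\rho$ on all bricks of $\W$ shorter than $b$. So both lines give the value $\lambda\rho_\W(b)$.
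\end{proof}

\subsection{Cambrian lattices}
Let $W$ be a Coxeter group with matrix $(m_{ij})$, simple roots $\epsilon_i$, root system $\Phi$ and Coxeter element $c=s_1\cdots s_n$. Its Euler form $E$ is given by
\begin{equation}\label{E}
E(\epsilon_i,\epsilon_i)=1,\qquad E(\epsilon_i,\epsilon_j)=-2\cos(\pi/m_{ij}),\qquad E(\epsilon_j,\epsilon_i)=0\qquad(i<j).
\end{equation}
Every root has $E(\beta,\beta)=1$. If $\beta_1,\dots,\beta_n$ are roots with $E(\beta_j,\beta_i)=0$ for $i<j$, then $s_{\beta_1}\cdots s_{\beta_n}=c$. Indeed, both sides are the unique linear map $g$ with $E(x,y)=-E(y,gx)$. A subspace is \emph{noncrossing} if it is spanned by the first few roots in a factorisation of $c$ into $n$ reflections.

Let $W$ be finite. The Cambrian lattice $\Camb(W,c)$ is the weak order on the $c$-sortable elements. Its Hasse diagram is the dual graph of a complete simplicial fan \cite{RS09}. Label each edge by the positive root normal to its wall, and let $D(w)$ and $U(w)$ be the lower and upper labels at $w$. The cone of $w$ is cut out by $U(w)\cup-D(w)$. We use the following results of Reading and Speyer.
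\begin{itemize}
\item[(C1)] Each of $D(w)$ and $U(w)$ is the set of simple roots of the root subsystem in its span. The map $w\mapsto\spn D(w)$ is a bijection onto the noncrossing subspaces \cite[Thm.~6.1]{Rea07}.
\item[(C2)] Two edges have the same root if and only if they have the same join-irreducible label, and every positive root occurs \cite[Sec.~8]{RS11}.
\item[(C3)] The interval from the meet of $w$ and its lower covers up to $w$ is labelled by exactly the positive roots in $\spn D(w)$ \cite[Thm.~8.5]{Rea11}.
\item[(C4)] $E(\beta,\beta')=0$ for $\beta\in D(w)$ and $\beta'\in U(w)$.
\end{itemize}
Statement (C4) follows by induction from the recursion in \cite[Sec.~5]{RS11}. Let $s=s_1$, and let $\Phi'$ be the parabolic subsystem omitting $\epsilon_1$. If $w\not\geq s$, the labels are $\epsilon_1\in U(w)$ and those of $w$ in $\Phi'$, and $E(\Phi',\epsilon_1)=0$. If $w\geq s$, the signed labels and the form are the images under $s$ of those for $sw$ and $scs$. New pairs arise only if $\epsilon_1\in D(w)$. In that case $U(w)\subseteq s\Phi'$ by \cite[Prop.~5.4]{RS11}, and $E(\epsilon_1,s\Phi')=0$.

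\begin{proposition}\label{camb}
Order the simples of $\Lambda$ as an exceptional sequence, and let $W$ be the Coxeter group defined by their line sizes $m_{ij}$. Then $W$ is finite and $\tors\Lambda\cong\Camb(W,c)$.
\end{proposition}
\begin{proof}
Take the realisation with $\rho(S_i)=\epsilon_i$. By Lemma~\ref{refl}(3),
\[\rho(\alpha_j')=\rho(\alpha_j)+2\cos(\pi/m_{1j})\rho(\alpha_1).\]
So $\rho\Pi(\T_k)=s_{i_1}\cdots s_{i_k}\{\epsilon_1,\dots,\epsilon_n\}$ and $\rho(b_k)=s_{i_1}\cdots s_{i_{k-1}}\epsilon_{i_k}$, where $i_k$ is the index reflected at step $k$. All $\rho(b_k)$ are positive, so the word $s_{i_1}\cdots s_{i_N}$ is reduced. It makes every simple root negative. Hence $W$ is finite, and $\rho$ is a bijection from the bricks to $\Phi^+$.

The displayed formula shows that $\sigma$ preserves the shape \eqref{E} of the matrix of $E$. So does reordering a simple system, which only exchanges pairs with $m_{ij}=2$. Let $a=b_k$ be the first term of $\Pi(\T_{k-1})=(\alpha_1,\dots,\alpha_n)$. Then the roots $\beta$ with $E(\beta,\rho a)=0$ form the parabolic subsystem $\Phi'$ with simple roots $\rho\alpha_2,\dots,\rho\alpha_n$.

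The image of $L(a)$ spans a space of dimension at most $n-1$ containing these roots, so it lies in $\Phi'$. Conversely, apply $\sigma$ repeatedly to the simple system $(\alpha_2,\dots,\alpha_n)$ of $L(a)$. The first terms map onto the $c'$-orbits of the inversions of a Coxeter element $c'$ of $\Phi'$. These orbits cover $\Phi'$, since $c'$ fixes no nonzero vector and so each orbit sums to zero. Hence
\[b\perp a\iff E(\rho b,\rho a)=0.\]

Choose a flag through a wide subcategory $\W$. Its exceptional sequence gives a factorisation of $c$, and $\W$ is the intersection of the $R(b)$ over its last terms. So $\rho$ maps the bricks of $\W$ onto the positive roots in a noncrossing subspace. It maps the simples of $\W$ to the simple roots of that subspace.

For a torsion class $\T$, (C1) therefore gives a unique $w$ such that $\rho$ maps the lower labels of $\T$ to $D(w)$. The upper labels map to $U(w)$: by (C1) and (C4), both sets are the simple roots in $\{x:E(D(w),x)=0\}$. The map $\T\mapsto w$ is injective by (F5).

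Let $\T\lessdot\T'$ have label $b$. By \eqref{line} and the description of $\tors\V$ for a line $\V$, the members of $\rho\Pi(\T)$ and $\rho\Pi(\T')$ agree modulo $\rho(b)$, and $\rho(b)$ changes sign. So the two Cambrian cones share a wall, and $w\lessdot w'$. Both Hasse diagrams are connected and $n$-regular, so the map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The statement on blocks is in Corollary~\ref{inv}. Necessity follows from Theorem~\ref{B}(2) and Proposition~\ref{camb}. If $\tors\Lambda\cong\tors C_n$, use Corollary~\ref{inv} and \cite[Thm.~1.1]{KT}.

Suppose that $\tors\Lambda\cong\Camb(W,c)$. By (C2) there is a bijection $\rho$ from bricks to $\Phi^+$ which matches the labels. By (C3), it maps the bricks of each wide subcategory $\W$ onto the positive roots in a subspace $V_\W$, whose dimension is the rank of $\W$.

Let $b\in\W$ be a brick. By (F1) and (F3), there is a torsion class of $\mods\Lambda$ having $b$ as a lower label and the simples of $R_\W(b)$ as upper labels. By (C4), $V_{R_\W(b)}\subseteq\{x\in V_\W:E(\rho b,x)=0\}$. Equality holds by dimension. So for $a\in\W$ we have $a\in R_\W(b)$ if and only if $E(\rho b,\rho a)=0$. In the same way, this is equivalent to $b\in L_\W(a)$. Thus $(\star)$ holds, and Theorem~\ref{crit} applies.
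\end{proof}

\section{An example of type $H_3$}\label{s7}

Type $H_3$ occurs for hereditary artinian rings by \cite{DRS,Sch}, using division rings with unequal left and right degrees. The following example imitates this with local algebras. Let
\[\Gamma=k\langle x,y,z\rangle/(x^2,\ y^2,\ z^2,\ zx,\ zy-yz,\ yx-xz).\]
The relations form a Gr\"obner basis, so $\Gamma$ has basis $x^ay^bz^c$ with $a,b,c\in\{0,1\}$. Let $\Sigma$ be the subalgebra with basis $1,x,z,xz$, and put
\[\Lambda=\begin{pmatrix}\Sigma&0&0\\ \Sigma&\Sigma&0\\ \Gamma&\Gamma&\Gamma\end{pmatrix}.\]

\begin{proof}[Proof of Theorem~\ref{C}]
We work with two-term complexes of projectives. Call $X$ and $Y$ \emph{compatible} if $\Hom(X,Y[1])=0=\Hom(Y,X[1])$.

The elements $(g_1,g_2,g_3)=(1,y,xy)$ generate the right $\Sigma$-module $\Gamma$ minimally. Put $\Gamma_t=\sum_{l\leq t}g_l\Sigma$. For $0\leq i\leq j\leq3$, let $X_{ij}$ be the complex $P_3\to P_2^i\oplus P_1^{j-i}$ with entries $g_1,\dots,g_j$. By minimality it is indecomposable. The space $\Hom(X_{ij},X_{i'j'}[1])$ is the cokernel of
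\[\Gamma\to\Gamma/\Gamma_{t_1}\oplus\Gamma/\Gamma_{t_2}\oplus\Gamma/\Gamma_{t_3},\qquad s\mapsto(s,sy,sxy),\]
where $t_l=i$ for $l\leq i'$, $t_l=j$ for $i'<l\leq j'$, and $t_l=3$ for $l>j'$.

This map is onto whenever $(t_1,t_2,t_3)$ is at least one of $(0,3,3)$, $(1,1,3)$, $(2,2,2)$ in each coordinate. The first case is clear. The second holds because $\Gamma=\Sigma\oplus\Sigma y$. For the third, $\Gamma/\Gamma_2$ has basis $xy,xyz$ and $yxy=xyz$, so the images of $xy,xyz,x,xz,1,y$ form a basis of the target. The map is not onto for $(0,2,3)$. It is not onto for $(1,2,2)$ either, since $\Sigma xy=kxy$.

Define $N\colon P_3^2\to P_2\oplus P_1^3$ and $M\colon P_3^2\to P_2^2\oplus P_1^3$ by
\[N=\left(\begin{array}{c|ccc}1&0&0&y\\0&1&y&xy\end{array}\right),\qquad
M=\left(\begin{array}{cc|ccc}0&1&1&y&xy\\1&y&0&0&0\end{array}\right)\cong\left(\begin{array}{cc|ccc}0&1&0&y&xy\\1&0&y&0&-xyz\end{array}\right).\]
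For the isomorphism, subtract $y$ times row 1 from row 2, then replace column 3 by column 2 minus column 3. The block triangular shapes show that $N$ is an extension of $X_{11}$ and $X_{03}$ (in some order), and also one of $X_{02}$ and $X_{12}$. Likewise $M$ is an extension of $X_{03}$ and $X_{22}$, and also one of $X_{12}$ and $X_{13}$.

In each case, every member of one pair is compatible with every member of the other. So $N$ and $M$ are presilting, and each is compatible with its four constituents. The two members of a pair are not compatible, so no constituent is a direct summand. A presilting complex has at most three distinct indecomposable summands, and the $g$-vectors of $N$ and $M$ are primitive. Hence both are indecomposable.

Consider the following table. Its lower half is explained below.
\[\begin{array}{c|cccccc}
t&0&1&2&3&4&5\\\hline
a_t&P_1[1]&(P_2\xrightarrow{1}P_1)&X_{11}&X_{03}&X_{22}&P_1\\
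b_t&P_2[1]&X_{01}&N&M&X_{23}&P_2\\
c_t&X_{00}&X_{02}&X_{12}&X_{13}&X_{33}&P_3\\\hline
A_t&&100&010&112&011&113\\
B_t&&110&122&123&124&013\\
C_t&&111&133&236&012&001
\end{array}\]
Read indices in the upper half modulo $6$. Each complex is presilting, and
\begin{itemize}
\item $a_t$ is compatible with $a_{t+2}$;
\item $c_t$ is compatible with $a_t$, $a_{t+1}$ and $a_{t+2}$;
\item $b_t$ is compatible with $a_t$, $a_{t+1}$, $c_{t-1}$ and $c_t$.
\end{itemize}
For the $X_{ij}$, $M$ and $N$ this follows from the computations above. Moreover $P_1$ is compatible with the $X_{i3}$, $P_2$ with $X_{33}$, $P_1[1]$ with the $X_{ii}$, and $a_1$ with the $X_{0j}$. The remaining cases are immediate.

We obtain $32$ silting complexes:
\[\{a_{t\text{ or }t+1},\,b_t,\,c_{t-1\text{ or }t}\},\qquad\{a_t,c_t,a_{t+2}\},\qquad\{a_t,a_{t+2},a_{t+4}\}.\]
Each pair contained in one of these triples is contained in exactly two. So they form a finite component of the exchange graph, and by \cite[Cor.~2.38]{AIR} they are all of it. In particular $\Lambda$ is $\tau$-tilting finite and has $15$ bricks.

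Read the upper half column by column as $v_1,\dots,v_{18}$. Any three consecutive terms form a silting complex. For $t\geq1$, the exchanges which introduce $a_t,b_t,c_t$ cross walls with positive normal vectors $A_t,B_t,C_t$, and each normal is positive on the new term. This gives a chain $\T_0\lessdot\dots\lessdot\T_{15}$ whose labels $z_k$ are all the bricks. We name the bricks after their classes.

The $\tau$-rigid module of $v_{k+3}$ lies in $\T_k$ but not in $\T_{k-1}$, so $J(v_{k+3})=R(z_k)$. Dually $J(v_k)=L(z_k)$. All $\T_k$ are brick-splitting, so a brick lies in $J(v_k)$ exactly when $\theta_{v_k}$ vanishes on it. With indices now modulo $5$, the lines are therefore as follows, each listed in the cyclic order given by the chain:
\begin{align*}
R(A_t)=L(A_{t+1})&:\ A_{t-1},\,C_{t-1},\,B_t,\,C_t,\,A_{t+2};\\
R(B_t)=L(B_{t+1})&:\ C_t,\,A_{t+1};\\
R(C_t)=L(C_{t+1})&:\ A_{t+1},\,B_{t+1},\,A_{t+2}.
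\end{align*}
Put $b\perp a$ if $a\in R(b)$. The list shows that this is equivalent to $b\in L(a)$. It also shows that every brick on a line is related to the next one. Since $R(b)$ meets a line through $b$ in at most one brick, $(\star)$ holds.

So $\Lambda$ has the braid property by Theorem~\ref{crit}. Its quiver is acyclic, and its simples span lines of sizes $3$, $5$ and $2$. By Proposition~\ref{camb}, $\tors\Lambda$ is a Cambrian lattice of type $H_3$.
\end{proof}

\end{document}
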